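\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\eps{\varepsilon}
\def\p{\partial}
\def\dif{{\mathrm d}}
\def\tr{{\mathrm t}}
\def\mE{{\mathbb E}}
\def\mI{{\mathbb I}}
\def\mN{{\mathbb N}}
\def\mP{{\mathbb P}}
\def\mQ{{\mathbb Q}}
\def\mR{{\mathbb R}}
\def\bP{{\mathbf P}}
\def\bQ{{\mathbf Q}}
\def\cB{{\mathcal B}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cK{{\mathcal K}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cS{{\mathcal S}}
\def\cU{{\mathcal U}}
\def\cW{{\mathcal W}}
\def\BMO{{\mathrm{BMO}}}
\def\geq{\geqslant}
\def\leq{\leqslant}
\allowdisplaybreaks

\begin{document}

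\title[The Range of Validity of the Stochastic Representation]
{The Range of Validity of the Stochastic Representation for Incompressible Navier-Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Keywords: }Navier-Stokes Equation, Stochastic Representation, Leray-Hopf Solution,
Lyapunov Exponent}

\begin{abstract}
We prove that Constantin and Iyer's stochastic Lagrangian system, in Zhang's backward form, is well
posed for $L^p$ data that are small in the local $\BMO^{-1}$ norm. In particular it is locally well
posed in $L^p(\mR^d)$ for $d\leq p<\infty$. In three dimensions this range is sharp. For generic data in
$L^2\cap L^p$, $2\leq p<3$, the stochastic flow of every Leray-Hopf solution has no Sobolev regularity
of positive order, and the random field in the representation is not locally integrable.
The representation also fails for a Leray-Hopf solution with compactly supported datum
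$|u_0(x)|\leq c/|x|$, whose particle paths from the origin are not pathwise unique.
\end{abstract}

\maketitle

\section{Introduction}

The velocity $u$ and the pressure $\mathsf p$ of an incompressible fluid with viscosity $\nu>0$ obey
\begin{equation}\label{NS}
\p_tu+(u\cdot\nabla)u-\nu\Delta u+\nabla\mathsf p=0,\qquad\nabla\cdot u=0,\qquad u(0)=u_0
\end{equation}
in $\mR^d$. Let $W$ be a Brownian motion, and consider the particle paths
\begin{equation}\label{SDE}
X_{t,s}(x)=x+\int_t^su_r(X_{t,r}(x))\dif r+\sqrt{2\nu}(W_s-W_t),\qquad s,t\geq0,
\end{equation}
in both directions of time. Constantin and Iyer \cite{CI} showed that for smooth fields, \eqref{NS} is
equivalent to \eqref{SDE} coupled with
\begin{equation}\label{Rep}
u_t=\bP\mE\Lambda_t,\qquad\Lambda_t:=(\nabla^\tr X_{t,0})(u_0\circ X_{t,0}).
\end{equation}
Here $\bP$ is the Leray-Hodge projection and $\nabla^\tr$ denotes the transposed Jacobi matrix. Iyer
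\cite{Iy} solved this system in H\"older spaces. Zhang \cite{Z1} treated $X_{t,0}$ directly as a backward
flow (his variables are obtained by $t\mapsto-t$, $u\mapsto-u$). His main theorem gives a unique
local solution for $u_0\in W^{k+2,p}$, $k\geq0$, $p>d$, and in \cite{Z2} he lowered this to $W^{1,p}$, $p>d$.

The representation has since been studied for rougher fields. Rezakhanlou \cite{Re} proved a circulation
formula under the strict Ladyzhenskaya-Prodi-Serrin condition, and Olivera \cite{Ol} considered mild
solutions. Weakly differentiable flows are available for drifts in critical Lebesgue spaces
\cite{BFGM,RZ} and for drifts with a small form bound (see \cite{LZ} and the references there). For
Leray's solutions in three dimensions, particle paths were constructed by Zhang and Zhao \cite{ZZ},
Zhao \cite{Zh} and Galeati \cite{Ga}. Three questions were left open.
Is the flow of a Leray solution weakly differentiable \cite[Section 1.2]{RZ}? Do Leray solutions satisfy
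\eqref{Rep} \cite{Zh,Ga}? Does pathwise uniqueness hold from every starting point? Galeati proved the
last property for $u_0\in H^{1/2}$ and conjectured it for $u_0\in L^2$.

In this paper we extend Zhang's theorem, for $\nu>0$, to the critical space of Koch and Tataru, and we
show that the answer to all three questions is negative. The results are the following.
\begin{itemize}
\item System \eqref{SDE}--\eqref{Rep} is well posed on $[0,T]$ if $u_0$ lies in some $L^p$,
$1<p<\infty$, and is small in $\BMO^{-1}_T$. For small $T$ this covers all data in $L^p$,
$d\leq p<\infty$ (Theorem \ref{Main}).
\item Smallness cannot be dropped. For $d=3$ there is a Leray-Hopf solution with $|u_0(x)|\leq c/|x|$,
smooth for $0<t\leq T$, such that $\mE|\Lambda_t(x)|=\infty$ for all these $t$ and all $x$. Pathwise
uniqueness from the origin fails for it (Theorem \ref{Ex}).
\item For $d=3$ and $2\leq p<3$, failure is generic in $L^2\cap L^p$. It then occurs for every Leray-Hopf
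solution, almost surely, at all positive times (Theorem \ref{Gen}).
\end{itemize}

The closest work to our counterexamples is that of Luo and Zhao \cite{LZ}. They constructed a self-similar
differential rotation in $L^\infty_tL^d_x$ for which the SDE has no strong solution. They pass to
logarithmic time and show that the Lyapunov exponent is large by a Fisher information identity of the
type found in \cite{BBP}. Our Lemma \ref{Oseen} is the same mechanism for the Oseen vortex.
Their drift is prescribed, however, and so are the Sobolev fields with irregular deterministic flows in
\cite{ACM}. Here the drift has to solve the unforced equation \eqref{NS} with finite energy. Such a
drift is no longer planar, and expansion must be proved in every direction.

This paper is organized as follows. In Section 2 we prove well-posedness, by a bound for the moments of
$\nabla X_{t,0}(x)$ which is uniform in $x$. In Section 3 we construct solutions of \eqref{NS} that look
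like a slender Oseen vortex as $t\downarrow0$. In Section 4 we show that their Lyapunov exponents can be
arbitrarily large. The negative results are proved in Section 5.

\section{Well-Posedness of the Stochastic System in $\BMO^{-1}$}

We first fix some notation. By scaling we take $\nu=1$ from now on. The letter $c$ denotes constants that
may change from line to line, and the subscript $\sigma$ marks spaces of divergence free fields.
For $d\geq2$ and $0<T\leq\infty$, put
$$
[u]_T^2:=\sup_{x,\,0<t<T}t^{-d/2}\int_0^t\!\!\int_{B(x,\sqrt t)}|u_s(y)|^2\dif y\dif s,\qquad
\|u_0\|_{\BMO_T^{-1}}:=[e^{t\Delta}u_0]_T.
$$
Let $\cK_T$ be the space of divergence free fields such that $u$ and $\nabla u$ are continuous for
$0<t\leq T$ and
$$
\|u\|_{\cK_T}:=[u]_T+\sup_{0<t<T}\big(\sqrt t\|u_t\|_\infty+t\|\nabla u_t\|_\infty\big)<\infty.
$$
For $u\in\cK_T$ and $s,t>0$, equation \eqref{SDE} defines volume preserving $C^1$-diffeomorphisms $X_{t,s}$.
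Since $\|u_s\|_\infty$ is integrable, they converge uniformly as $s\downarrow0$ to a volume preserving map
$X_{t,0}$. For $s\leq t$ we write
$$
\cW_{t,s}f:=\mE\big[(\nabla^\tr X_{t,s})(f\circ X_{t,s})\big].
$$

\begin{lemma}\label{Lin}
Let $u\in\cK_T$, $s>0$ and $f\in L^p$, $1<p<\infty$. Then $v_t:=\bP\cW_{t,s}f$ is the unique locally
bounded $L^p$-valued solution of
\begin{equation}\label{lin}
v_t=e^{(t-s)\Delta}\bP f-\int_s^te^{(t-r)\Delta}\bP\big[(u_r\cdot\nabla)v_r+(\nabla^\tr u_r)v_r\big]\dif r,
\end{equation}
where $(u\cdot\nabla)v$ is read in divergence form.
\end{lemma}
\begin{proof}
For smooth $u$ and $f\in C_c^\infty$, the field $w_t=\cW_{t,s}f$ solves
$\p_tw-\Delta w+(u\cdot\nabla)w+(\nabla^\tr u)w=0$ by \cite[Theorem 2.1]{Z1}. Write $w=v+\nabla q$. Since
$(u\cdot\nabla)\nabla q+(\nabla^\tr u)\nabla q=\nabla(u\cdot\nabla q)$, we obtain \eqref{lin}. In general
we mollify $u$ and approximate $f$. The flows converge uniformly and their Jacobi matrices converge
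pointwise and boundedly, so \eqref{lin} passes to the limit. Uniqueness follows from Gronwall's
inequality with kernel $(t-r)^{-1/2}$.
\end{proof}

The main estimate of this section uses Zvonkin's transformation \cite{Zv}.

\begin{lemma}\label{Jac}
For $m\geq2$ there are $\eps_1,c>0$, depending only on $m,d$, such that $\|u\|_{\cK_T}\leq\eps_1$ implies
\begin{equation}\label{jac}
\mE|\nabla X_{t,s}(x)|^m\leq c,\qquad0<s\leq t\leq T,\ x\in\mR^d.
\end{equation}
Moreover, $X_{t,0}\in W^{1,m}_{loc}$ a.s., \eqref{jac} holds for $s=0$ and a.e. $x$, and
$\nabla X_{t,s}\to\nabla X_{t,0}$ weakly in $L^m(\Omega\times D)$ for each ball $D$ as $s\downarrow0$.
\end{lemma}
\begin{proof}
The last assertions follow from \eqref{jac} by weak compactness. To prove \eqref{jac} we may assume
$T<\infty$ and, after mollifying, that $u$ is smooth in $x$. Put $\eps:=\|u\|_{\cK_T}$ and fix $\delta>0$.
We estimate $\nabla X_{t,\delta}$ with constants independent of $\delta$.

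Let $\psi$ solve $\p_s\psi-\Delta\psi+(u\cdot\nabla)\psi=u$ on $[\delta,T]$ with $\psi_\delta=0$. With
$M:=\nabla\psi$ and $F:=(\mI-M)u$, we have
$$
M_s=\int_\delta^s\nabla e^{(s-r)\Delta}F_r\dif r.
$$
Since $\int_0^s(s-r)^{-1/2}r^{-1/2}\dif r=\pi$, this gives $\|M\|_\infty\leq c\eps(1+\|M\|_\infty)$.
So $\|M\|_\infty\leq c\eps\leq1/2$ for small $\eps$. Let $n:=\sup_s\sqrt s\|\nabla M_s\|_\infty$. Then
$\|\nabla F_r\|_\infty\leq c\eps(1+n)/r$. Differentiate the integral once more, putting the derivative on
the kernel for $r<s/2$ and on $F$ for $r>s/2$. We get $n\leq c\eps(1+n)$, that is,
\begin{equation}\label{dM}
\|\nabla M_s\|_\infty\leq c\eps/\sqrt s.
\end{equation}
Next, test $\p_sM-\Delta M=\nabla F$ with $\chi^2M$, where $\chi$ is a cutoff at scale $\sqrt t$. For all $y$,
\begin{equation}\label{Car}
\int_\delta^t\!\!\int_{B(y,\sqrt t)}|\nabla M|^2\leq c\int_\delta^t\!\!\int_{B(y,2\sqrt t)}
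\big(|F|^2+|M|^2/t\big)\leq c\eps^2t^{d/2}.
\end{equation}

Let $\rho_s$ be the density of $X_{t,s}(x)$. We claim that
$$
\rho_s(y)\leq ct^{-d/2}e^{-|x-y|^2/(ct)},\qquad0<s\leq t/2.
$$
For $s=t/2$ this is Aronson's estimate \cite{Ar} for a drift bounded by $c/\sqrt t$. For smaller $s$,
independence and volume preservation give $\rho_s(y)=\mE\rho_{t/2}(X_{s,t/2}(y))$, and it suffices to note
that $|X_{s,t/2}(y)-y|\leq c\sqrt t+\sqrt2|W_{t/2}-W_s|$. Using \eqref{dM} for $s>t/2$, and the claim and
\eqref{Car} for $s<t/2$, we find
\begin{equation}\label{Kh}
\sup_{t,x}\mE\int_\delta^t|\nabla M_s|^2(X_{t,s}(x))\dif s\leq c\eps^2.
\end{equation}

The process $\xi_r:=X_{t,t-r}(x)$ has generator $\Delta-u_{t-r}\cdot\nabla$ and is driven by
$\tilde W_r:=W_{t-r}-W_t$. The map $\Phi_s:=\mathrm{id}-\psi_s$ solves $\p_s\Phi=\Delta\Phi-(u\cdot\nabla)\Phi$.
Hence, by It\^o's formula, $N_r:=(\nabla\Phi_{t-r})(\xi_r)\nabla X_{t,t-r}(x)$ satisfies
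$$
\dif N_r=\sum_kH^k_rN_r\dif\tilde W_r^k,\qquad H^k_r:=-\sqrt2\big[\p_kM(\mI-M)^{-1}\big]_{t-r}(\xi_r).
$$
Let $A_r:=\int_0^r|H|^2$. For a suitable $c_m$, the process $|N_r|^{2m}e^{-c_mA_r}$ is a supermartingale.
By \eqref{Kh} and Khasminskii's lemma, $\mE e^{c_mA_{t-\delta}}\leq2$ for small $\eps$. The Cauchy-Schwarz
inequality gives $\mE|N_{t-\delta}|^m\leq c$, and $N_{t-\delta}=\nabla X_{t,\delta}(x)$.
\end{proof}

Put $\cB(u,v)_t:=\int_0^te^{(t-r)\Delta}\bP(u_r\cdot\nabla)v_r\dif r$. We recall the theorem of Koch and
Tataru \cite{KT}, with the gradient bound of \cite{MS,GPS}. If $u_0$ is divergence free and
$\kappa:=\|u_0\|_{\BMO_T^{-1}}$ is small, then the Picard iterates for
\begin{equation}\label{mild}
u=e^{t\Delta}u_0-\cB(u,u)
\end{equation}
are bounded by $c\kappa/\sqrt t$ and converge to a solution with $\|u\|_{\cK_T}\leq c\kappa$.
We can now prove the following result.

\begin{theorem}\label{Main}
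Let $d\geq2$, $1<p<\infty$ and $m\geq\max(2,\frac p{p-1})$. There are $\eps_0,\eps_1>0$, depending only on
$d,p,m$, with the following property. If $u_0\in L^p_\sigma$ and $\|u_0\|_{\BMO^{-1}_T}\leq\eps_0$, then
\eqref{SDE}--\eqref{Rep} has a unique solution $(u,X)$ with $\|u\|_{\cK_T}\leq\eps_1$. The field $u$ is the
Koch-Tataru solution of \eqref{NS}, and
$$
\big\|\mE|\nabla X_{t,0}|^m\big\|_\infty\leq c,\qquad\big\|\mE|\Lambda_t|\big\|_p\leq c\|u_0\|_p,\qquad t\leq T.
$$
Formula \eqref{Rep} remains true after time $T$ for as long as this mild solution stays bounded.
If $p\geq d$, every $u_0\in L^p_\sigma$ satisfies the hypothesis for some $T>0$.
\end{theorem}
\begin{proof}
Let $\|u\|_{\cK_T}\leq\eps_1$. By Lemma \ref{Jac}, H\"older's inequality and volume preservation,
$$
\big\|\mE|(\nabla^\tr X_{t,s})(f\circ X_{t,s})|\big\|_p\leq c\|f\|_p,\qquad0\leq s\leq t.
$$
If $f_s\to f$ in $L^p$, then $f_s\circ X_{t,s}\to f\circ X_{t,0}$ and $f\circ X_{s,0}\to f$ in
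$L^p(\Omega\times\mR^d)$ as $s\downarrow0$. The corresponding Jacobi matrices converge weakly to
$\nabla X_{t,0}$ and $\mI$. Therefore
\begin{equation}\label{weak}
\cW_{t,s}f_s\to\cW_{t,0}f,\qquad\cW_{s,0}f\to f\qquad\mbox{weakly in }L^p.
\end{equation}
We shall also use that, for $\alpha=0$ and $\alpha=1/2$,
\begin{equation}\label{bil}
\sup_tt^{-\alpha}\|\cB(u,v)_t\|_p\leq c\sup_t\sqrt t\|u_t\|_\infty\cdot\sup_tt^{-\alpha}\|v_t\|_p.
\end{equation}

For existence, let $u$ be the Koch-Tataru solution. Applying \eqref{bil} to the iterates gives
$\|u_t\|_p\leq2\|u_0\|_p$, and $u=(I+\cB(u,\cdot))^{-1}e^{t\Delta}u_0$. For $f\in C_c^\infty$ we have
$\|\cB(u,e^{t\Delta}f)_t\|_p\leq c\sqrt t\|\nabla f\|_p$. So, by \eqref{bil} with $\alpha=1/2$, the field
$(I+\cB(u,\cdot))^{-1}e^{t\Delta}f$ tends to $f$ as $t\downarrow0$. By density, $u_s\to u_0$ in $L^p$.
Since $\bP[(\nabla^\tr u)u]=0$, Lemma \ref{Lin} yields $u_t=\bP\cW_{t,s}u_s$. Letting $s\downarrow0$ and
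using \eqref{weak} gives \eqref{Rep}. If $u$ stays bounded on $[T,T']$, then so do $\|u_t\|_p$ and
$\|\nabla u_t\|_\infty$. Then \eqref{jac} extends to $t\leq T'$ by the flow property, with a larger constant,
and the same argument applies.

For uniqueness, let $(u,X)$ be any solution with $\|u\|_{\cK_T}\leq\eps_1$. Then $u\in L^\infty_tL^p$. The
chain rule and independence give $\cW_{t,0}=\cW_{t,s}\cW_{s,0}$. Hence $v=u$ satisfies \eqref{lin} with
$\bP f=u_s$. By \eqref{weak}, $u_s\to u_0$ weakly, so $u$ solves \eqref{mild}. For small $\eps_1$, two such
solutions coincide by \eqref{bil}.

Finally, for $p\geq d$, H\"older's inequality gives $\|u_0\|_{\BMO^{-1}_T}\leq cT^{(1-d/p)/2}\|u_0\|_p$.
The left side thus tends to zero with $T$ when $p>d$, and by density also when $p=d$.
\end{proof}

\begin{remark}
For $d=3$ we have $L^{3,\infty}\subset\BMO^{-1}$. So the theorem applies locally to all data in
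$L^2_\sigma\cap L^{3,q}$, $q<\infty$, and globally to $L^2_\sigma$ data that are small in $L^{3,\infty}$.
Unlike in \cite{Z1}, where the data are regular, the existence time depends on $\nu$.
\end{remark}

\section{Solutions Close to a Slender Oseen Vortex}

Let $d=3$. In the variables $\tau=\log t$, $y=x/\sqrt t$, $u_t(x)=t^{-1/2}V_\tau(y)$, equation \eqref{NS} reads
$$
\p_\tau V=LV-\bP(V\cdot\nabla)V,\qquad L:=\Delta+\tfrac12y\cdot\nabla+\tfrac12.
$$
Since $e^{\tau L}f=e^{(1-e^{-\tau})\Delta}[e^{\tau/2}f(e^{\tau/2}\cdot)]$, we have
\begin{equation}\label{sg}
\|e^{\tau L}\|_{H^j\to H^k}\leq c\big(1+\tau^{-(k-j)/2}\big)e^{-\tau/4},\qquad0\leq j\leq k.
\end{equation}
In particular $L^{-1}:H^j\to H^k$ is bounded if $k<j+2$.

Large self-similar solutions are known to exist \cite{JS1}, but we need to know their shape. We therefore
let a planar solution vary slowly in the third direction, in the spirit of \cite{CG}. For $R\geq1$ and
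$0\leq\eps\leq1$, put
$$
\cU_t(x):=R\,\frac{(-x_2,x_1,0)}{x_1^2+x_2^2}
\Big(1-\exp\Big[-\frac{x_1^2+x_2^2}{4(t+\eps^2x_3^2)}\Big]\Big),\qquad U^\eps:=\cU_1.
$$
For $\eps=0$ this is the Oseen vortex. Let $\eps>0$ and $U=U^\eps$. Then $\cU$ is smooth on
$\{t\geq0\}\setminus\{(0,0)\}$ and parabolically homogeneous of degree $-1$. Hence
\begin{equation}\label{hom}
|\p_t^i\nabla^j\cU_t(x)|\leq c(R,\eps,i,j)(\sqrt t+|x|)^{-1-2i-j}.
\end{equation}
In cylindrical coordinates $(r,\vartheta,z)$ for $y$, we have $U=r\Theta e_\vartheta$, where
$$
\varsigma:=1+\eps^2z^2,\quad q:=\frac{r^2}{4\varsigma},\quad\Theta:=R\frac{1-e^{-q}}{r^2},\quad
\zeta:=2\Theta+r\p_r\Theta=\frac{Re^{-q}}{2\varsigma}.
$$
Below, $c_R$ denotes constants independent of $\eps$.

\begin{lemma}\label{Res}
We have $\|U\|_{C_b^4}\leq c_R$ and $|\p_zU|\leq c_R\eps$. The residual $F:=LU-\bP(U\cdot\nabla)U$ belongs to
every $H^k$, and $\|F\|_{H^2}\leq c_R\sqrt\eps$.
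\end{lemma}
\begin{proof}
Since $\p_t\cU=(\p_1^2+\p_2^2)\cU$, we have $LU=\p_z^2U$. With $\mathsf p:=-\int_r^\infty\Theta^2r'\dif r'$,
we also have $(U\cdot\nabla)U=-\nabla\mathsf p+\p_z\mathsf p\,e_z$. Thus
$F=\bP(\p_z^2U-\p_z\mathsf p\,e_z)$. In terms of $\eta:=(y_1,y_2)/\sqrt\varsigma$,
$$
U=\varsigma^{-1/2}U^0(\eta),\qquad\p_\varsigma U=\varsigma^{-3/2}f_1(\eta),\qquad
\mathsf p=\varsigma^{-1}f_2(\eta),
$$
where $f_1$ is a Schwartz function and $|\nabla^jf_2|\leq c_{R,j}(1+|\eta|)^{-2-j}$. As
$|\varsigma'|\leq2\eps\sqrt\varsigma$ and $\varsigma''=2\eps^2$, the bounds on $U$ follow. Moreover,
$\p_z^2U$, $\p_z\mathsf p$ and each of their derivatives are bounded by
$c_R\eps\varsigma^{-3/2}(1+|\eta|)^{-2}$. The square of this function has integral
$c_R\eps^2\int\varsigma^{-2}\dif z\leq c_R\eps$.
\end{proof}

Write $\cN_Uw:=\bP[(U\cdot\nabla)w+(w\cdot\nabla)U]$, and let $H^k_{ax}$ be the space of axisymmetric fields
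in $H^k_\sigma$. The circulation $r^2\Theta$ increases with $r$, so $U$ satisfies Rayleigh's criterion for
centrifugal stability. The next proof uses a truncation of the associated energy.

\begin{lemma}\label{Inv}
For $0<\eps\leq\eps(R)$ and $f\in H^2_{ax}$, the equation $-Lw+\cN_Uw=f$ has a unique solution
$w\in H^3_{ax}$, and $\|w\|_{H^3}\leq c_R\|f\|_{H^2}$.
\end{lemma}
\begin{proof}
We first prove the estimate. Put
$$
\mu(q):=\frac{2\Theta}\zeta=\frac{e^q-1}q=\int_0^1e^{aq}\dif a,\qquad m:=\mu(\min(q,4R)).
$$
Then $0\leq\mu'\leq\mu$ and $1\leq m\leq c_R$. If $16R\eps^2\leq1$ and $q\leq4R$, then
$$
|\nabla q|^2\leq(q+4\eps^2q^2)/\varsigma\leq2q/\varsigma=y\cdot\nabla q.
$$
Consequently $|\nabla m|^2/m\leq y\cdot\nabla m$ almost everywhere.

Split $w=b+s$ with $s:=w_\vartheta e_\vartheta$. The field $\tilde w:=b+ms$ is divergence free, and $L$
preserves the splitting. The equation shows that $y\cdot\nabla w\in L^2$, so we may integrate by parts:
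\begin{align*}
\langle-Ls,ms\rangle&=\int m|\nabla s|^2+s\cdot(\nabla m\cdot\nabla)s+\tfrac14(m+y\cdot\nabla m)|s|^2\\
&\geq\frac14\int\big(m+y\cdot\nabla m-|\nabla m|^2/m\big)|s|^2\geq\frac14\|s\|_2^2.
\end{align*}
Likewise $\langle-Lb,b\rangle\geq\frac14\|b\|_2^2$. For axisymmetric $w$,
$$
(U\cdot\nabla)w+(w\cdot\nabla)U=-2\Theta w_\vartheta e_r+(\zeta w_r+w_z\p_zU_\vartheta)e_\vartheta.
$$
Therefore
$$
\langle\cN_Uw,\tilde w\rangle=\int(m\zeta-2\Theta)w_rw_\vartheta+m\,\p_zU_\vartheta\,w_zw_\vartheta.
$$
The coefficient $m\zeta-2\Theta$ vanishes for $q\leq4R$. For $q>4R$ its modulus is at most $2\Theta\leq1/8$.
The second coefficient is bounded by $c_R\eps\leq1/8$. Thus
$\frac18\|w\|_2^2\leq\langle f,\tilde w\rangle$, and $\|w\|_2\leq c_R\|f\|_2$. By \eqref{sg},
$$
\|w\|_{H^3}\leq c\|f\|_{H^2}+c\|\cN_Uw\|_{H^{3/2}}\leq c\|f\|_{H^2}+c_R\|w\|_{H^{5/2}},
$$
and interpolation gives the estimate. The same proof works for $aU$, $0\leq a\leq1$. Existence follows by
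the method of continuity in the space $\{w\in H^3_{ax}:Lw\in H^2\}$.
\end{proof}

\begin{proposition}\label{Prof}
For $R\geq1$ and all sufficiently small $\eps>0$ there is a solution $V^\eps=U^\eps+w$ of
$LV=\bP(V\cdot\nabla)V$ with $w\in\bigcap_kH^k_{ax}$ and $\|w\|_{H^3}\leq c_R\sqrt\eps$.
\end{proposition}
\begin{proof}
The equation is $-Lw+\cN_Uw=F-\bP(w\cdot\nabla)w$. Since
$\|(w\cdot\nabla)w'\|_{H^2}\leq c\|w\|_{H^3}\|w'\|_{H^3}$, Lemmas \ref{Res} and \ref{Inv} and the contraction
principle give a solution. Higher regularity follows by iterating \eqref{sg}.
\end{proof}

We now make the energy finite and add an arbitrary smooth field. The latter destroys the symmetry, so
there may be unstable modes. They are handled by a spectral splitting, as in the localization of
Jia and \v Sver\'ak \cite{JS2}.

\begin{proposition}\label{Loc}
Let $V=V^\eps$ be as above, let $\chi\in C_c^\infty$ be radial and equal to $1$ near the origin, and let
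$\phi\in C^\infty_{c,\sigma}$. Put $u_0:=\chi\cU_0+\phi$. For some $T_0>0$, equation \eqref{NS} has a solution
$u\in\cK_{T_0}\cap C((0,T_0];H^3)$, smooth for $t>0$, such that
\begin{equation}\label{asy}
\lim_{\tau\to-\infty}\|V_\tau-V\|_{C_b^1}=0,\qquad\|\nabla u_t\|_2\leq ct^{-1/4}.
\end{equation}
Moreover $u_t\to u_0$ in $L^p$ for $2\leq p<3$, and $u$ satisfies the energy equality on $[0,T_0]$.
\end{proposition}
\begin{proof}
The field $g_t:=\phi-(1-\chi)\cU_t$ is divergence free and smooth up to $t=0$. Let
$G_\tau(y):=\sqrt tg_t(\sqrt ty)$. We look for $V_\tau=V+G_\tau+v_\tau$, where
\begin{equation}\label{v}
\p_\tau v=(L-\cN_V)v-\bP h-\cN_Gv-\bP(v\cdot\nabla)v,
\end{equation}
$$
h:=t^{3/2}\big[\p_tg-\Delta g+(g\cdot\nabla)g\big]_t(\sqrt t\,\cdot)+(V\cdot\nabla)G+(G\cdot\nabla)V.
$$
By \eqref{hom}, the bracket, $\nabla g_t$ and $\nabla V$ are bounded in $H^2$. So for $\tau\leq0$,
\begin{equation}\label{G}
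\|G_\tau\|_{C_b^3}\leq ce^{\tau/2},\qquad\|\nabla G_\tau\|_{H^2}+\|h_\tau\|_{H^2}\leq ce^{\tau/4}.
\end{equation}

Let $\cS_\tau$ be the semigroup of $L-\cN_V$ on $H^2_\sigma$. By \eqref{sg} and Duhamel's formula,
$\|\cS_\tau\|_{H^2\to H^3}\leq c\tau^{-1/2}$ for $\tau\leq1$. Since $V$ and its derivatives vanish at
infinity, $\cN_V:H^2\to H^{1/2}$ is compact. Hence
$$
\cS_1-e^L=-\int_0^1e^{(1-a)L}\cN_V\cS_a\dif a
$$
is compact, being a strong integral of compact operators with integrable norms (cf. \cite[Theorem C.7]{EN}).
The spectral radius of $e^L$ is at most $e^{-1/4}$. So the spectrum of $\cS_1$ outside the unit disc consists
of finitely many eigenvalues of finite multiplicity. Choose $\beta\in(0,1/4)$ such that none has modulus
$e^\beta$, and let $Q$ be the spectral projection for those of larger modulus. For some $\gamma>0$ and all
$\tau>0$,
$$
\|\cS_\tau(I-Q)\|_{H^2\to H^3}\leq c(1+\tau^{-1/2})e^{(\beta-\gamma)\tau},\qquad
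\|\cS_{-\tau}Q\|_{H^2\to H^3}\leq ce^{-(\beta+\gamma)\tau}.
$$
It follows that
$$
v_\tau=\int_{-\infty}^\tau\cS_{\tau-a}(I-Q)f_a\dif a-\int_\tau^{\tau_0}\cS_{\tau-a}Qf_a\dif a
$$
solves $\p_\tau v=(L-\cN_V)v+f$ on $(-\infty,\tau_0]$, with
$\sup e^{-\beta\tau}\|v_\tau\|_{H^3}\leq c\sup e^{-\beta\tau}\|f_\tau\|_{H^2}$ uniformly in $\tau_0$. For very
negative $\tau_0$, \eqref{G} and the contraction principle give a solution of \eqref{v} with
$\|v_\tau\|_{H^3}\leq e^{\beta\tau}$. This proves \eqref{asy} with $T_0=e^{\tau_0}$.

In the original variables,
$$
u_t=\chi\cU_t+\phi+t^{-1/2}(w+v_\tau)(\cdot/\sqrt t).
$$
This is a strong solution for $t>0$, hence smooth. We have $|\cU_t(x)|\leq c/|x|$, and the last term has
$L^p$-norm $O(t^{(3/p-1)/2})$ for $p\geq2$. These bounds give $[u]_{T_0}<\infty$ and the convergence to $u_0$.
The energy equality holds on $[s,t]$ for $s>0$, and we let $s\downarrow0$.
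\end{proof}

\section{Lyapunov Exponents of Stochastic Particle Paths}

Let $V\in C_b^2(\mR^d;\mR^d)$ be divergence free. In similarity variables, the forward particle paths of
$t^{-1/2}V(x/\sqrt t)$ and their Jacobi matrices solve
\begin{equation}\label{Y}
\dif Y=\big(V(Y)-\tfrac12Y\big)\dif\tau+\sqrt2\dif B,\qquad\p_\tau M^+=\nabla V(Y)M^+,\quad M_0^+=\mI,
\end{equation}
where $B$ is a Brownian motion. The inverse transpose $M^-$ of $M^+$ solves the same linear equation with
$-\nabla^\tr V$ in place of $\nabla V$. By variation of constants,
\begin{equation}\label{tight}
|Y_\tau|\leq e^{-\tau/2}|Y_0|+2\|V\|_\infty+|\mathsf g|,
\end{equation}
where $\mathsf g$ is a centered Gaussian vector with covariance at most $2\mI$. By Girsanov's theorem, all
transition laws of $Y$ are equivalent to Lebesgue measure. Hence $Y$ has a unique invariant law $\pi$,
which is ergodic and equivalent to Lebesgue measure. By Kingman's theorem, the constants
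$$
\lambda^\pm(V):=\lim_{\tau\to\infty}\tau^{-1}\log\|M^\pm_\tau\|
$$
exist as limits $\mP_\pi$-a.s. and in $L^1$. We call $V$ \emph{irreducible} if the matrices $\nabla V(y)$ have no
common invariant subspace other than $0$ and $\mR^d$. The first lemma adapts an argument of Furstenberg
and Kifer \cite{FK}.

\begin{lemma}\label{FKi}
If $V$ is irreducible, then for every $\rho>0$,
$$
\liminf_{\tau\to\infty}\ \inf_{|y|\leq\rho,\,|e|=1}\tau^{-1}\mE_y\log|M^\pm_\tau e|\geq\lambda^\pm(V).
$$
\end{lemma}
\begin{proof}
Drop the sign and write $\p_\tau M=A(Y)M$. Taking orthogonal complements shows that the family $A(y)$ is
irreducible in both cases. With $e_\tau:=M_\tau e/|M_\tau e|$, the pair $(Y_\tau,e_\tau)$ is a Feller process, and
$$
\log|M_\tau e|=\int_0^\tau\varphi(Y_a,e_a)\dif a,\qquad\varphi(y,e):=e\cdot A(y)e.
$$
Suppose that the assertion fails. By \eqref{tight} and the Krylov-Bogolyubov argument, the pair has an
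invariant law $\varrho$ with $\lambda':=\int\varphi\dif\varrho<\lambda$. We may take $\varrho$ ergodic. Its first
marginal is $\pi$. Consider the measurable family of subspaces
$$
E(y):=\Big\{e\in\mR^d:\limsup_{\tau\to\infty}\tau^{-1}\log|M_\tau e|\leq\lambda'\quad\mP_y\mbox{-a.s.}\Big\}.
$$
For a.e. $y$ we have $E(y)\neq0$ by Birkhoff's theorem, and $E(y)\neq\mR^d$ because $\lambda'<\lambda$. The
Markov property gives $M_\tau E(Y_0)\subset E(Y_\tau)$ a.s. Under $\mP_\pi$ the two dimensions have the same
law, so equality holds.

Let $\Pi(y)$ be the orthogonal projection onto $E(y)$. For small $\tau$ we have $\|M_\tau-\mI\|\leq c\tau$,
and thus $\|\Pi(Y_\tau)-\Pi(Y_0)\|\leq c\tau$ a.s. The law of $(Y_0,Y_\tau)$ is equivalent to Lebesgue measure.
Therefore $\|\Pi(y')-\Pi(y)\|\leq c\tau$ for a.e. $(y,y')$. Letting $\tau\downarrow0$, we see that $E(y)$ is a.e.
equal to a fixed subspace $E$. Differentiating $M_\tau E=E$ at $\tau=0$ gives $A(y)E\subset E$ for a.e. $y$,
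hence for all $y$. This is a contradiction.
\end{proof}

Regard the Oseen profile $U^0=r\Theta(r)e_\vartheta$ as a field on $\mR^2$. It is irreducible, because
$\nabla U^0(0)$ generates a rotation. Since $M^+\in SL_2(\mR)$, its two exponents have a common value
$\lambda(R)$. The next proof is a finite time version of the Fisher information method of \cite{BBP,LZ}.

\begin{lemma}\label{Oseen}
We have $\lambda(R)\to\infty$ as $R\to\infty$.
\end{lemma}
\begin{proof}
In polar coordinates, with independent Brownian motions $B^1,B^2$,
$$
\dif r=(1/r-r/2)\dif\tau+\sqrt2\dif B^1,\qquad\dif\vartheta=\Theta(r)\dif\tau+\sqrt2r^{-1}\dif B^2.
$$
Start $Y$ from $\pi$. Then $r$ is positive and stationary, it is independent of $B^2$, and its law does not depend
on $R$. Let $v_\tau=M^+_\tau v_0$, where $v_0$ is an independent uniformly distributed unit vector. Put
$\psi:=\vartheta+\frac\pi2-\arg v$ and $\gamma:=-r\Theta'(r)>0$. Since
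$(\nabla U^0)v=\Theta v^\perp-\gamma(v\cdot e_r)e_\vartheta$,
$$
\dif\psi=b\,\dif\tau+\sqrt2r^{-1}\dif B^2,\qquad\p_\tau\log|v|=-\tfrac12\p_\psi b,\qquad b:=\gamma\sin^2\psi.
$$
Condition on the path $r$. The density $f$ of $\psi$ with respect to normalized measure on the circle solves
$\p_\tau f=r^{-2}\p_\psi^2f-\p_\psi(bf)$ with $f_0=1$. Put $H:=\int f\log f\geq0$ and
$I:=\int(\p_\psi f)^2/f$. Then $\p_\tau H=-r^{-2}I-\int f\p_\psi b$, and so
\begin{equation}\label{Fish}
2\mE\big[\log|v_n|\,\big|\,r\big]=H_n+\int_0^nr^{-2}I\dif\tau\geq\int_0^nr^{-2}I\dif\tau.
\end{equation}

Suppose that $1\leq r\leq2$ throughout $[k,k+1]$. This event has a probability $p_0>0$ independent of $k$ and
$R$, and on it $R/c\leq\gamma\leq cR$. Let $s:=\int f\sin^2\psi$, and let $\bar s,\bar I$ be the integrals of $s,I$
over $[k,k+1]$. Since $1-2s=-\int\sin\psi\cos\psi\,\p_\psi f\leq\sqrt{sI}$, we have
\begin{equation}\label{unc}
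1-2\bar s\leq(\bar s\bar I)^{1/2}.
\end{equation}
For small $\delta>0$, take a smooth function $0\leq\eta\leq c/\delta$ on the circle, of mean one and supported
in $|\psi|\leq\delta$. There is a periodic $\varphi$ with $\varphi'=1-\eta$, and
$\varphi'\sin^2\psi\geq\sin^2\psi-c\delta$. Thus
$$
\p_\tau\int\varphi f\geq\gamma(s-c\delta)-\|\varphi''\|_\infty.
$$
Integration gives $\bar s\leq c\delta+c_\delta/R$. As $\delta$ is arbitrary, \eqref{unc} shows that
$\bar I\geq I(R)$ for some deterministic $I(R)\to\infty$. By \eqref{Fish}, $\lambda(R)\geq p_0I(R)/8$.
\end{proof}

The Oseen column does not stretch vertical vectors. To pass to three dimensions we therefore follow
a vector together with an orthogonal covector. They cannot both be vertical.

\begin{proposition}\label{Big}
For every $K$ there are $R$ and $\eps$ such that $V^\eps$ is irreducible and $\lambda^\pm(V^\eps)\geq K$.
\end{proposition}
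\begin{proof}
Fix $R$. As $\eps\to0$, the fields $V^\eps$ are bounded in $C_b^1$ and converge in $C^1_{loc}$ to the column
$U^0$. Since $M^+e\cdot M^-\xi=e\cdot\xi$, normalizing $M^+e$ and $M^-\xi$ defines a Feller process on the set of
$(y,e,\xi)$ with $e,\xi$ orthonormal. Let $\varrho^\eps$ be an invariant law. Then
\begin{equation}\label{flag}
\lambda^+(V^\eps)+\lambda^-(V^\eps)\geq\int\big(e\cdot\nabla V^\eps(y)e-\xi\cdot\nabla V^\eps(y)\xi\big)\dif\varrho^\eps,
\end{equation}
because the integral equals $\tau^{-1}\mE_{\varrho^\eps}(\log|M_\tau^+e|+\log|M_\tau^-\xi|)$ for every $\tau$. By
\eqref{tight}, the laws $\varrho^\eps$ are tight. The transition operators converge locally uniformly on
bounded continuous functions. So each limit point $\varrho^0$ is invariant for the process of $U^0$, and the
integrals in \eqref{flag} converge along the corresponding sequence.

For the column, $M^\pm$ act as the planar matrices on horizontal vectors and fix $e_z$. By Lemma \ref{FKi} in
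the plane, $\liminf\tau^{-1}\mE_y\log|M_\tau^\pm e|\geq\lambda(R)$ unless $e$ is vertical, in which case the limit
is $0$. By Fatou's lemma the integral for $\varrho^0$ is at least $\lambda(R)$. In $SL_3(\mR)$ we have
$\|M^\mp\|\leq\|M^\pm\|^2$, so $\lambda^\mp\leq2\lambda^\pm$. We conclude that
$$
\liminf_{\eps\to0}\lambda^\pm(V^\eps)\geq\lambda(R)/3,
$$
which is large by Lemma \ref{Oseen}.

It remains to prove that $V=V^\eps$ is irreducible for small $\eps>0$. Let $E$ be a common invariant subspace,
$0\neq E\neq\mR^3$. The component of $V$ orthogonal to $E$ is constant along $E$ and vanishes at infinity. So $V$
takes its values in $E$. Their span is invariant under rotations about the axis, and $V_\vartheta\not\equiv0$.
Hence it is the horizontal plane. Now $V_z=0$, and incompressibility gives $V_r=0$. The azimuthal component
of the curl of $LV=\bP(V\cdot\nabla)V$ then reads $\p_z(V_\vartheta^2/r)=0$. Since $V$ vanishes at infinity,
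$V=0$, which is false.
\end{proof}

\section{Failure of the Representation for Leray-Hopf Solutions}

A Leray-Hopf solution is a weakly continuous weak solution
$v\in L^\infty(\mR_+;L^2_\sigma)\cap L^2(\mR_+;\dot H^1)$ of \eqref{NS} in $\mR^3$ that satisfies the energy
inequality from time $0$ and from almost every later time. Put
$\|v\|_{\cE_T}:=\sup_{0\leq t\leq T}\|v_t\|_2+\|\nabla v\|_{L^2((0,T)\times\mR^3)}$. We use the following known
facts.
\begin{enumerate}
\item[(a)] We have $v\in L^1(0,T;L^\infty)$ for all $T$ \cite{FGT,RRS}. If $u\in C([0,T];H^3)$ is another
solution, then $\|v-u\|_{\cE_T}\leq c(u)\|v_0-u_0\|_2$ (weak-strong stability, cf. \cite{RRS}).
\item[(b)] For each continuous path $W$ and each divergence free drift in $L^1(0,T;H^1)$, equation
\eqref{SDE} has a unique regular Lagrangian flow. It preserves the volume, and $X_{t,0}=X_{0,t}^{-1}$ a.e. If
such drifts converge in $L^1(0,T;L^2)$ to another one, then $\sup_{t\leq T}|X^n_{0,t}-X_{0,t}|\to0$ locally in
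measure (\cite{DL}, \cite[Theorem 2.2]{Ga}).
\item[(c)] For a.e. $x$, let $J$ solve $\p_tJ_t=\nabla v_t(X_{0,t}(x))J_t$, $J_0=\mI$. The difference quotients
of $X_{0,t}$ and $X_{t,0}$ converge locally in measure, with derivatives $J_t$ and $J_t^{-1}\circ X_{t,0}$
(\cite{LL}, applied after subtracting $\sqrt2W$).
\end{enumerate}
By (c), the field $\Lambda_t$ has a canonical meaning even without weak differentiability:
$$
\Lambda_t=(J_t^{-\tr}v_0)\circ X_{t,0},\qquad J^{-\tr}:=(J^\tr)^{-1}.
$$

\subsection{Stretching near the Initial Singularity}
Fix $K\geq5$. Take an irreducible $V=V^\eps$ with $\lambda^\pm(V)\geq K+5$, and let $u$ be a solution from
Proposition \ref{Loc}. We first convert the Lyapunov exponents into bounds on negative moments, as is done
for stochastic flows on compact manifolds in \cite{BS,DKK}.

\begin{lemma}\label{Neg}
There are $T_1\in(0,T_0/2]$ and $S,\theta,c>0$ such that for $T\leq T_1$, $\ell^2=Te^{-nS}$ with $n\in\mN$,
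$x\neq x'$ and $|\xi|=1$,
\begin{align}
\mE\big|(\nabla X_{\ell^2,T}(x))^{-\tr}\xi\big|^{-\theta}&\leq ce^{|x|/\ell}(\ell^2/T)^{\theta K},\label{n1}\\
\mE\Big|\frac{X_{\ell^2,T}(x')-X_{\ell^2,T}(x)}{\sqrt T}\Big|^{-\theta}&\leq
ce^{|x|/\ell}\Big[1+(\ell^2/T)^{\theta K}\Big(\frac\ell{|x'-x|}\Big)^\theta\Big].\label{n2}
\end{align}
\end{lemma}
\begin{proof}
Put $\Gamma:=\|V\|_{C_b^1}+2$, $\kappa:=(2\Gamma+3)^{-1}$ and $\rho:=2(\Gamma+K+3)/\kappa$. By Lemma \ref{FKi},
there is $S\geq2$ with
$$
\mE_y\log|M_S^\pm e|\geq(K+4)S,\qquad|y|\leq\rho,\ |e|=1.
$$
For $\eta\in(0,1)$ to be chosen, take $T_1$ such that $\|V_\tau-V\|_{C_b^1}\leq\eta$ for $\tau\leq\log T_1$.

Let $t_k:=\ell^2e^{kS}$ and $Y_k:=X_{\ell^2,t_k}(x)/\sqrt{t_k}$, and define $Y_k'$ in the same way from $x'$.
Let $\cF_k$ be generated by $W$ up to time $t_k$. For \eqref{n1} put
$Z_k:=\log|(\nabla X_{\ell^2,t_k}(x))^{-\tr}\xi|$ and $z_*:=\infty$. For \eqref{n2} put $Z_k:=\log|Y_k'-Y_k|$ and
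$z_*:=\log\eta$. In both cases $|Z_{k+1}-Z_k|\leq\Gamma S$.

On the $k$-th step, compare with the solution $\tilde Y$ of \eqref{Y} that starts from $Y_k$ and has the same
noise. Suppose $Z_k\leq z_*$. By Gronwall's inequality, the covector solves a linear equation whose matrix is
within $c_S\eta$ of $-\nabla^\tr V(\tilde Y)$. The difference of the two paths solves one whose matrix is within
$c_S\eta$ of $\nabla V(\tilde Y)-\frac12\mI$. For small $\eta$ we obtain
\begin{equation}\label{drift}
\mE[Z_{k+1}-Z_k|\cF_k]\geq(K+3)S\quad\mbox{on }\{|Y_k|\leq\rho,\ Z_k\leq z_*\}.
\end{equation}
As in \eqref{tight}, $|Y_{k+1}|\leq\frac12|Y_k|+2\Gamma+|\mathsf g_k|$, where $\mathsf g_k$ is Gaussian,
independent of $\cF_k$, and $\mE|\mathsf g_k|\leq3$. So the increment of $\hat Z_k:=Z_k-\kappa S|Y_k|$ is at least
$$
D_k:=Z_{k+1}-Z_k+\kappa S\big(\tfrac12\min(|Y_k|,\rho)-2\Gamma-|\mathsf g_k|\big).
$$
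On $\{Z_k\leq z_*\}$ we have $\mE[D_k|\cF_k]\geq(K+2)S$. This follows from \eqref{drift} if $|Y_k|\leq\rho$, and
from the choice of $\rho$ otherwise. Since $|D_k|\leq c(1+|\mathsf g_k|)$, Taylor's formula gives
$\mE[e^{-\theta D_k}|\cF_k]\leq e^{-\theta KS}$ on this event, for a fixed small $\theta\leq1/(\kappa S)$. On
$\{Z_k>z_*\}$ we have $e^{-\theta\hat Z_{k+1}}\leq ce^{-\theta z_*}e^{|Y_{k+1}|}$, and
$\mE e^{|Y_{k+1}|}\leq ce^{|Y_0|}$. Altogether,
$$
\mE e^{-\theta\hat Z_{k+1}}\leq e^{-\theta KS}\mE e^{-\theta\hat Z_k}+ce^{-\theta z_*}e^{|Y_0|}.
$$
Iterating, and using $Z_n\geq\hat Z_n$, gives both estimates.
\end{proof}

For a ball $D$, let $\bQ_D$ be the product of the uniform law on $D$ and $\mP$.

\begin{definition}
A Leray-Hopf solution $v$ is $(K,\delta)$-stretching at $x_0$ if there is $\ell\in(0,\delta)$ such that, with
$D:=B(x_0,\ell)$ and $h:=\ell^Ke_1$, the following holds with $\bQ_D$-probability at least $1-\delta$: for all
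$t\geq\delta$,
\begin{equation}\label{str}
|X_{0,t}(x+h)-X_{0,t}(x)|\geq\ell^2,\qquad|J_t^{-\tr}(x)v_0(x)|\geq\ell^{-4}(1+|v_0(x)|).
\end{equation}
\end{definition}

\begin{lemma}\label{Open}
For each $\delta\in(0,1)$, every Leray-Hopf solution $v$ with $\|v-u\|_{\cE_{T_1}}$ sufficiently small is
$(K,\delta)$-stretching at the origin.
\end{lemma}
\begin{proof}
Let $T:=\min(\delta,T_1)$ and $\ell^2=Te^{-nS}$. For the flow of $v$ put
$$
G_{s,t}(x):=\int_s^t\big[\cM|\nabla v_r|(X_{0,r}(x))+\cM|\nabla v_r|(X_{0,r}(x+h))\big]\dif r,
$$
where $\cM$ is the Hardy-Littlewood maximal operator. Recall that
$|f(y)-f(y')|\leq c|y-y'|(\cM|\nabla f|(y)+\cM|\nabla f|(y'))$ for $y,y'$ outside a null set. As in \cite{CD},
the logarithms of both left sides in \eqref{str} therefore vary by at most $cG_{s,t}(x)$ on $[s,t]$.

First take $v=u$. By volume preservation and \eqref{asy},
$$
\int G_{0,\ell^2}\dif\bQ_D\leq c\ell^{-3/2}\int_0^{\ell^2}\|\nabla u_r\|_2\dif r\leq c.
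$$
Also $|X_{0,\ell^2}(x)|\leq c\ell+\sqrt2|W_{\ell^2}|$ on $D$. Condition on $x$ and on $W$ up to time $\ell^2$, and
apply Lemma \ref{Neg}. We find that
$$
|X_{0,T}(x+h)-X_{0,T}(x)|^{-1}\quad\mbox{and}\quad\ell^{-2K}|u_0(x)|\big/|J_T^{-\tr}(x)u_0(x)|
$$
are bounded in $\bQ_D$-probability as $n\to\infty$. Moreover $\bQ_D(|u_0|\geq1)\to1$, because $\cU_0$ is
homogeneous of degree $-1$ and nonzero a.e. So for large $n$ the inequalities
\begin{equation}\label{atT}
|X_{0,T}(x+h)-X_{0,T}(x)|>\ell,\qquad|J_T^{-\tr}(x)v_0(x)|>\ell^{-5}(1+|v_0(x)|)
\end{equation}
hold with $\bQ_D$-probability greater than $1-\delta/2$.

For fixed $n$, this conclusion persists for $v$ near $u$. Indeed, let $\|v^j-u\|_{\cE_T}\to0$. By (b), the flows
$X^j$ converge in measure. Volume preservation, and approximation of $\nabla u$ by continuous functions,
then give $\nabla v^j(X^j)\to\nabla u(X)$ in $L^1((0,T)\times D)$. Hence $J^j_T\to J_T$ in measure, and both sides
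in \eqref{atT} converge in $\bQ_D$-probability.

Finally we pass to all $t\geq T$, where $v$ may be singular. Under $\bQ_D$, the laws of $X_{0,r}(x)$ and
$X_{0,r}(x+h)$ have densities at most $cr^{-3/2}$. For smooth divergence free drifts this is Nash's estimate
\cite{Na}, whose constant does not depend on the drift. It extends to $v$ by mollification and (b). Therefore
$$
\int G_{T,\infty}\dif\bQ_D\leq c\int_T^\infty r^{-3/4}\|\nabla v_r\|_2\dif r\leq cT^{-1/4}\|v_0\|_2.
$$
If $n$ was chosen large enough, then $e^{-cG_{T,\infty}}\geq\ell$ with probability at least $1-\delta/2$ whenever
$\|v_0\|_2\leq\|u_0\|_2+1$. On this event \eqref{atT} implies \eqref{str}.
\end{proof}

\begin{lemma}\label{BC}
Let $\alpha\in(0,1)$. Suppose that $v$ is $(K_N,2^{-N})$-stretching at $x_0$ for all $N\in\mN$, with
$\liminf K_N>5/\alpha$. Then almost surely, for all $t>0$ and all open balls $D\ni x_0$,
\begin{equation}\label{bad}
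X_{0,t}\notin W^{\alpha,1}(D),\qquad X_{t,0}\notin BV_{loc}(\mR^3),\qquad\Lambda_t\notin L^1_{loc}(\mR^3).
\end{equation}
\end{lemma}
\begin{proof}
Let $\ell_N,D_N,h_N$ be as in the definition. By Markov's inequality and the Borel-Cantelli lemma, almost
surely for all large $N$, \eqref{str} holds for all $t\geq2^{-N}$ on at least half of $D_N$. For any $t>0$ and
large $N$, then,
$$
\int_{D_N}|X_{0,t}(x+h_N)-X_{0,t}(x)|\dif x\geq\ell_N^5=|h_N|^{5/K_N}.
$$
For a map in $W^{\alpha,1}(D)$ the left side would be $O(|h_N|^\alpha)$. This proves the first assertion.

Similarly, the integrals of $|J_t^{-1}|$ and $|J_t^{-\tr}v_0|$ over $D_N$ are at least $\ell_N^{-1}$. So neither
function is integrable on $B(x_0,1)$. By (a), $X_{0,t}$ maps this ball into a bounded set, and it preserves the
volume. Hence $J_t^{-1}\circ X_{t,0}$ and $\Lambda_t$ are not locally integrable. If $X_{t,0}$ were in $BV_{loc}$,
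its difference quotients would be bounded in $L^1_{loc}$. By (c) and Fatou's lemma this is impossible.
\end{proof}

\subsection{A Counterexample at the Critical Regularity}

\begin{theorem}\label{Ex}
For each $\alpha\in(0,1)$ there are $T>0$ and a Leray-Hopf solution $u$ in $\mR^3$ with the following properties.
The datum is compactly supported, smooth away from the origin, and satisfies $|u_0(x)|\leq c/|x|$. The
solution is smooth for $0<t\leq T$ and belongs to $\cK_T$. Moreover:
\begin{enumerate}
\item[(i)] almost surely, \eqref{bad} holds for all $t>0$ and all open balls $D\ni0$;
\item[(ii)] $\mE|\Lambda_t(x)|=\infty$ for all $t\in(0,T]$ and $x\in\mR^3$;
\item[(iii)] on some filtered probability space, the equation
$$
\dif X_t=u_t(X_t)\dif t+\sqrt2\dif W_t,\qquad X_0=0,
$$
has two adapted solutions with the same Brownian motion and $X_T\neq X_T'$ a.s.
\end{enumerate}
\end{theorem}
\begin{proof}
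Take $K>5/\alpha$, $\phi=0$ and $T=T_1$, and continue $u$ after time $T$ as a Leray-Hopf solution. Then (i) follows
from Lemmas \ref{Open} and \ref{BC}.

For (ii), let $s=t/2$. The chain rule gives
$$
\Lambda_t(x)=(\nabla^\tr X_{t,s}(x))\Lambda_s(X_{t,s}(x)),
$$
which defines $\Lambda_t(x)$ a.s. for every $x$. The inverse of the matrix is bounded by a constant. The point
$X_{t,s}(x)$ is independent of $\Lambda_s$, and its density is bounded below on each ball \cite{Ar}. By (i), there is
a ball $D$ such that $\int_D|\Lambda_s|=\infty$ with positive probability. Hence
$\mE|\Lambda_t(x)|\geq c^{-1}\mE\int_D|\Lambda_s|=\infty$.

For (iii), let $X^n$ and $X'^n$ start from $0$ and $\ell e_1$ at time $\ell^2=Te^{-nS}$, and be constant before that time.
Since $\|u_t\|_\infty\leq c/\sqrt t$, the triples $(X^n,X'^n,W)$ are tight in $C([0,T];\mR^9)$. Let $(X,X',W)$ be a limit
in law. The future increments of $W$ are independent of the past of this triple. By continuity of $u$ for $t>0$
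and dominated convergence, $X$ and $X'$ both solve the equation from the origin. By \eqref{n2} and Fatou's lemma,
$\mE|X_T-X_T'|^{-\theta}<\infty$.
\end{proof}

\begin{remark}
In \cite{Ga}, a Leray solution is required to be a limit of solutions of Leray's mollified equations with smooth
approximating data. Our example can be chosen of this kind. Take the data $u_{1/n}$, with mollifiers so fine that the
regularized solution is within $1/n$ of $u_{1/n+\cdot}$ in $C([0,T];L^2)$, and pass to a subsequence. Thus (iii)
disproves the conjecture of \cite{Ga}.
\end{remark}

\subsection{Generic Failure below the Critical Regularity}

\begin{theorem}\label{Gen}
For $2\leq p<3$ there is a dense $G_\delta$ subset of $L^2_\sigma\cap L^p(\mR^3)$ such that every Leray-Hopf solution
with datum in this set has the following property. Almost surely, \eqref{bad} holds for all $t>0$, all $\alpha\in(0,1)$
and all balls $D$. In particular, for such data there is no time interval on which \eqref{SDE}--\eqref{Rep} has a
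solution in the Leray-Hopf class with $\mE|\Lambda_t|\in L^1_{loc}$.
\end{theorem}
\begin{proof}
For $x_0\in\mQ^3$ and $N\in\mN$, let $O(x_0,N)$ be the interior of the set of data all of whose Leray-Hopf solutions
are $(N+5,2^{-N})$-stretching at $x_0$. We show that it is dense. By translation we may assume $x_0=0$.

Let $\phi\in C^\infty_{c,\sigma}$, and take the profile for $K=N+5$. Since $|\cU_0(x)|\leq c/|x|$ and $p<3$, the datum
$u_0=\chi\cU_0+\phi$ is as close to $\phi$ in $L^2\cap L^p$ as we wish if $0\leq\chi\leq1$ has small support. Let $u$ be the
solution from Proposition \ref{Loc}. As $s\downarrow0$, we have $u_s\to u_0$ in $L^2\cap L^p$ and $u_{s+\cdot}\to u$ in
$\cE_{T_1}$. Fix a small $s>0$. By (a), all Leray-Hopf solutions with data close enough to $u_s$ lie in the neighborhood
of $u$ given by Lemma \ref{Open}. Hence $u_s\in O(0,N)$. Since $C^\infty_{c,\sigma}$ is dense, so is $O(0,N)$.

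By Baire's theorem, $\bigcap_{x_0,N}O(x_0,N)$ is a dense $G_\delta$ set. We conclude by applying Lemma \ref{BC} to all
rational $x_0$ and $\alpha$.
\end{proof}

\begin{remark}
Theorems \ref{Main} and \ref{Gen} show that $p=3$ is the exact threshold on the Lebesgue scale in $\mR^3$.
Theorem \ref{Ex} shows that the representation can fail for large data at the Lorentz endpoint $L^{3,\infty}$.
In both negative results the failure comes from the roughness of the datum. They do not decide whether
\eqref{Rep} survives a possible blow-up from smooth data.
\end{remark}

\end{document}
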